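# The Garden of Eden theorem and the automorphism group for all taut $\mathscr B$-free subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Lemańczyk, Richard and Sell proved the Garden of Eden theorem for two classes of proximal $\mathscr B$-free subshifts. We prove it for a class that contains both of theirs and every taut $\mathscr B$, with no proximality or regularity assumption. For these subshifts every surjective endomorphism is an automorphism, and we describe the automorphism group arithmetically. For arbitrary $\mathscr B$ we deduce that surjective endomorphisms preserve the Mirsky measure. We also construct a Behrend set for which the Garden of Eden theorem fails, and a hereditary $\mathscr B$-free subshift with a non-monotone endomorphism. The last three results answer questions of those authors.

## 1. Introduction

Let $\mathscr B\subset\mathbb N$ be non-empty and primitive, meaning that no element divides another. Let $\eta\in\{0,1\}^{\mathbb Z}$ be the indicator of the integers with no divisor in $\mathscr B$. Let $X_\eta$ be its orbit closure under the left shift $S$.

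An *endomorphism* of a subshift is a continuous self-map commuting with $S$, or equivalently a self-map given by a sliding block code. It is *pre-injective* if distinct points that differ in only finitely many coordinates have distinct images. The *Garden of Eden theorem* holds for a subshift if its surjective endomorphisms are exactly its pre-injective ones.

The set $\mathscr B$ is

- *Erdős* if it is infinite, pairwise coprime and $\sum_{b\in\mathscr B}1/b<\infty$;
- *taut* if removing any element increases the logarithmic density of the $\mathscr B$-free integers;
- *Behrend* if the $\mathscr B$-free integers have density zero.

If $\sum 1/b<\infty$, or if $X_\eta$ is minimal, then $\mathscr B$ is taut (see [KLZ, §2]). For $\mathscr B\ne\{1\}$, the subshift $X_\eta$ is proximal exactly when $\mathscr B$ contains an infinite pairwise coprime set [DKKL, Thm. B]. The *admissible subshift* $X_{\mathscr B}$ consists of the sequences whose support misses a residue class modulo each $b\in\mathscr B$.

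### Previous results

Mentzen [M] proved that $\operatorname{Aut}(X_\eta)=\langle S\rangle$ for Erdős sets, and Keller [K2] extended this to taut proximal sets.

Keller, Lemańczyk, Richard and Sell [KLRS] proved the Garden of Eden theorem in two cases: when $X_\eta=X_{\mathscr B}$, which includes the Erdős case, and when $\mathscr B$ is taut and proximal. In both cases the surjective endomorphisms are the powers of $S$. In the first case every endomorphism $\tau$ is also *monotone up to a shift*: $\tau(x)\le S^tx$ for some $t$ and all $x$. They also showed that $\operatorname{Aut}(X_\eta)=\langle S\rangle$ whenever $X_\eta$ is *hereditary*, that is, closed under replacing 1's by 0's.

Outside the proximal case the results I know are partial. Dymek [D] proved that $\operatorname{Aut}(X_\eta)=\langle S\rangle$ for one family of Toeplitz examples. Dymek, Kasjan and Keller [DKK] gave sufficient conditions for this in the regular Toeplitz case, and found examples with non-trivial automorphisms of finite order.

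Recently Dymek, Haque and Kasjan [DHK] studied the larger subshifts $X_{\mathscr B}$ and the hereditary closure of $X_\eta$. For infinite non-proximal $\mathscr B$, the automorphism group of the hereditary closure contains that of the full shift. We shall see that $X_\eta$ itself behaves very differently.

### New results

Let $G=\prod_p\mathbb Z_p$ be the ring of profinite integers, with Haar probability measure $\lambda$. As in [KKL, K1], put
$$W=G\setminus\bigcup_{b\in\mathscr B}bG,\qquad \varphi(\omega)_n=1_W(\omega+n),\qquad X_\varphi=\overline{\varphi(G)}.$$
Those papers use the quotient $G/K$, where $K=\bigcap_{b\in\mathscr B}bG$, which gives the same subshift. We have $\eta=\varphi(0)$ and $X_\eta\subset X_\varphi\subset X_{\mathscr B}$. The *Mirsky measure* is $\nu_\eta=\varphi_*\lambda$.

Given a modulus $M$ and a class $r\in\mathbb Z/M\mathbb Z$, let $C_r$ be the set of minimal elements, under divisibility, of
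$$\{\,b/\gcd(b,M):\ b\in\mathscr B,\ \gcd(b,M)\mid r\,\}.$$
Call $r$ *active* if $C_r$ is neither $\emptyset$ nor $\{1\}$. When an element of $G$ is used as a class, we mean its reduction modulo $M$.

**Definition.** $\Gamma_{\mathscr B}$ is the set of $h=(h_p)\in G$ for which there are a modulus $M$ and, for each active class $r$, an integer $t(r)$ such that

(i) $h_p=t(r)$ for every prime $p$ dividing an element of $C_r$;

(ii) $C_{r+h-t(r)}=C_r$.

**Theorem A.** *Let $\mathscr B$ be any primitive set. For an endomorphism $\tau$ of $X_\varphi$ the following are equivalent:*

(a) *$\tau$ is pre-injective;*

(b) *$\tau$ is surjective;*

(c) *$\tau$ is an automorphism;*

(d) *there is $h\in\Gamma_{\mathscr B}$ with $\tau(\varphi(\omega))=\varphi(\omega+h)$ for all $\omega\in G$.*

*Every $h\in\Gamma_{\mathscr B}$ occurs in (d), and $\tau\mapsto h+K$ is an isomorphism from $\operatorname{Aut}(X_\varphi)$ onto the image of $\Gamma_{\mathscr B}$ in $G/K$. If $\mathscr B$ contains an infinite pairwise coprime set, then $\operatorname{Aut}(X_\varphi)=\langle S\rangle$.*

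The proof uses no earlier result on $\mathscr B$-free systems. For the applications we quote two.

**(F1)** [K1, Thms. 3 and 4] If $\mathscr B$ is taut, then $\operatorname{supp}\nu_\eta=X_\eta=X_\varphi$. If it also contains an infinite pairwise coprime set, then $X_\eta$ is hereditary.

**(F2)** [DKKL, Prop. E and Thm. C] For every $\mathscr B$ we have $\operatorname{supp}\nu_\eta\subset X_\eta$, and there is a taut set $\mathscr B'$ with $\eta'\le\eta$ and $\nu_{\eta'}=\nu_\eta$. In the Behrend case $\mathscr B'=\{1\}$.

Theorem A and (F1) give the following at once.

**Corollary B.** *If $\mathscr B$ is taut, or if $X_\eta=X_{\mathscr B}$, then Theorem A holds for $X_\eta$. In particular $X_\eta$ satisfies the Garden of Eden theorem and has an abelian automorphism group. Every endomorphism of a minimal $\mathscr B$-free subshift is an automorphism.*

This contains both Garden of Eden theorems of [KLRS]. It also covers all $\mathscr B$-free Toeplitz subshifts, regular or not, and the taut systems that are neither proximal nor minimal. For any $k$, the automorphism group can contain $\mathbb Z^k$ (Example 6).

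The next two theorems answer three questions from [KLRS, §7].

**Theorem C.** *For every $\mathscr B$, every surjective endomorphism of $X_\eta$ preserves $\nu_\eta$ and restricts to an automorphism of $\operatorname{supp}\nu_\eta$.*

**Theorem D.**

1. *There is a Behrend set for which $X_\eta$ has a pre-injective endomorphism that is not surjective.*
2. *There is a taut set for which $X_\eta$ is hereditary and has an endomorphism that is not monotone up to a shift.*

Thus the hypothesis of Corollary B cannot simply be dropped, and the monotonicity statement of [KLRS] does not extend to taut proximal sets. When $X_\eta\neq X_\varphi$, I do not determine $\operatorname{Aut}(X_\eta)$ or decide whether surjectivity implies pre-injectivity.

## 2. Lifts and fibres

Write $v_p$ for the $p$-adic valuation on $G$, so that $\xi\mid\omega$ if and only if $v_p(\xi)\le v_p(\omega)$ for all $p$. The set $W$ is closed. Put $U=\operatorname{int}W$, so that $\partial W=W\setminus U$.

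The set $G\setminus W$ is stable under multiplication by $G$, and hence so is its closure $G\setminus U$. Therefore **$W$ and $U$ are closed under taking divisors**. In particular
$$\psi(\xi)=\begin{cases}\{1\}&\xi\in U,\\ \{0,1\}&\xi\in\partial W,\\ \{0\}&\xi\notin W\end{cases}$$
depends only on the valuations of $\xi$.

If a closed or open set $V\subset G$ satisfies $V+g=V$, then $V+gG=V$. This is because its stabilizer is a closed subgroup and $\mathbb Z$ is dense in $G$.

Let $Y\subset G\times X_\varphi$ be the closure of the graph of $\varphi$. It is invariant under $T(\omega,x)=(\omega+1,Sx)$ and projects onto $X_\varphi$. Put $Y_\omega=\{x:(\omega,x)\in Y\}$. Then $\varphi(\omega)\in Y_\omega$, and
$$x\in Y_\omega\ \Longrightarrow\ x_n\in\psi(\omega+n)\text{ for all }n\ \Longrightarrow\ x\le\varphi(\omega).\tag{1}$$

Lemmas 1 and 3 below are variants of arguments in Keller's work on generalized heredity [K3].

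**Lemma 1.** *Let $\omega\in G$ and let $I\subset\mathbb Z$ be finite. For every large $z$ there is $N\in\mathbb N$, with all prime factors at most $z$, such that the following holds. If $\omega'\equiv\omega\pmod N$ and $p\nmid\omega'+i$ for all $p>z$ and $i\in I$, then $\varphi(\omega')|_I=\varphi(\omega)|_I$.*

*Proof.* Let $\mathscr B_z$ be the set of elements of $\mathscr B$ with all prime factors at most $z$. It is finite, since antichains in $\mathbb N_0^d$ are finite (Dickson's lemma). Put $N=\operatorname{lcm}\mathscr B_z$. For large $z$, each $\omega+i\notin W$ with $i\in I$ has a divisor in $\mathscr B_z$, and this also divides $\omega'+i$. Conversely, any $b\in\mathscr B$ dividing $\omega'+i$ lies in $\mathscr B_z$, so it divides $\omega+i$. ∎

**Lemma 2.** *For every endomorphism $\tau$ of $X_\varphi$ there is $h\in G$ with $\tau(Y_\omega)\subset Y_{\omega+h}$ for all $\omega$. If $\tau$ is surjective, then $\tau(Y_\omega)=Y_{\omega+h}$ for all $\omega$.*

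*Proof.* We first show that $(Y,T)$ is topologically transitive. Consider basic neighbourhoods $O_1,O_2$ of two graph points $(\omega_j,\varphi(\omega_j))$, specified by a modulus $N_0$ and a finite set $I$ of coordinates. Take a large $z>\max(2|I|,N_0)$ and $N$ as in Lemma 1 for both points. We may assume $N_0\mid N$.

Choose an integer $n\equiv\omega_2-\omega_1\pmod N$. Choose $\omega\equiv\omega_1\pmod N$ such that no prime $p>z$ divides $\omega+i$ or $\omega+n+i$ for any $i\in I$. Then $(\omega,\varphi(\omega))\in O_1\cap T^{-n}O_2$. By Baire's theorem, some $(\omega_0,x_0)\in Y$ has a dense orbit.

Choose $h$ with $\tau x_0\in Y_{\omega_0+h}$. The map $\tilde\tau(\omega,x)=(\omega+h,\tau x)$ is continuous and commutes with $T$, so $\tilde\tau(Y)\subset Y$.

If $\tau$ is surjective, then $\tilde\tau(Y)$ contains $(\omega_0+g,x_0)$ for some $g$. Writing $Y+g$ for translation in the first coordinate, we get $Y+g\subset\tilde\tau(Y)\subset Y$. Iterating gives $Y+(n!-1)g\subset Y$, and in the limit $Y-g\subset Y$. Hence $Y+g=Y$ and $\tilde\tau(Y)=Y$. ∎

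Call $\xi\in G$ *finite* if it is a positive integer times a unit. Call $\omega$ *$I$-finite* if $\omega+i$ is finite for every $i\in I$.

**Lemma 3.** *Let $A\subset\mathbb Z$ be a finite set, and suppose that $\omega+a$ is finite and lies in $\partial W$ for each $a\in A$. Then $\varphi(\omega)-1_A\in Y_\omega$. Consequently, if $I$ is a finite set and $\omega$ is $I$-finite, then*
$$\{x|_I:x\in Y_\omega\}=\prod_{i\in I}\psi(\omega+i).$$

*Proof.* For $a\in A$ write $\omega+a$ as $d_a\in\mathbb N$ times a unit. Then $d_a\notin U$. So for each $Q\in\mathbb N$, the neighbourhood $d_a(1+QG)$ meets $bG$ for some $b\in\mathscr B$. The integer $c=b/\gcd(b,d_a)$ is then coprime to $Q$, and $d_ac\notin W$.

Let $J\supset A$ be a finite interval. For each $j\in J$ with $\omega+j\notin W$, fix a divisor of $\omega+j$ in $\mathscr B$. Let $z$ exceed these divisors, $|J|$ and all the $d_a$. By the previous paragraph we can choose pairwise coprime integers $c_a$, coprime to $z!$, with $d_ac_a\notin W$.

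Put $\omega'_p=-a$ if $p\mid c_a$, and $\omega'_p=\omega_p$ at all other primes. Then:

- For $a\in A$ we have $d_ac_a\mid\omega'+a$.
- The zeros of $\varphi(\omega)$ in $J$ persist, since the coordinates $p\le z$ are unchanged.
- For $j\in J\setminus A$ we have $\omega'+j\mid\omega+j$, since $j-a$ is a unit at each prime dividing $c_a$.

Thus $\varphi(\omega')$ agrees with $\varphi(\omega)-1_A$ on $J$. As $J$ increases to $\mathbb Z$ we have $\omega'\to\omega$, which proves the first claim. The second follows from the first and (1). ∎

## 3. Pre-injective endomorphisms are surjective

We use a version of Myhill's classical counting argument. Entropy is too coarse here, since it may vanish. Instead we use a distribution under which a given word occurs on average at least $cn/(\log n)^k$ times in a window of length of order $n$. This outweighs the bounded boundary term.

**Proposition 4.** *Every pre-injective endomorphism $\tau$ of $X_\varphi$ is surjective.*

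*Proof.* Let $\tau$ have radius $\ell$, and take $h$ from Lemma 2. Suppose $\tau$ is not surjective. Then some word $w=\varphi(\xi)|_J$, with $J=\{0,\dots,k-1\}$, does not occur in $\tau(X_\varphi)$. Fix $z_0>k$ and $N$ as in Lemma 1 for $\xi$ and $J$.

For large $n$ put
$$I=\{0,\dots,kn-1\},\qquad I^+=\{-\ell,\dots,kn-1+\ell\},\qquad z=2|I^+|.$$
Choose $\omega\in G$ at random as follows. For $p\le z$, the coordinates $\omega_p$ are independent and Haar distributed. For $p>z$, fix $\omega_p$ so that $p$ divides none of $\omega+i$ and $\omega+h+i$ with $i\in I^+$.

Almost surely all these elements are finite. Their valuation sequences all have the same distribution, so they all lie in $\partial W$ with the same probability $\delta$. Put
$$D=\#\{i\in I:\omega+i\in\partial W\},\qquad D'=\#\{i\in I^+:\omega+h+i\in\partial W\}.$$
Then $\mathbb E(D'-D)=2\ell\delta\le2\ell$.

Let $Z$ be the number of blocks $jk+J$, $0\le j<n$, on which $\varphi(\omega+h)$ reads $w$. By Lemma 1 and Mertens' theorem,
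$$\mathbb EZ\ \ge\ \frac nN\prod_{z_0<p\le z}\Big(1-\frac kp\Big)\ \ge\ \frac{cn}{(\log n)^k},$$
with $c>0$ independent of $n$.

By Lemma 3, $Y_\omega$ contains $2^D$ points that agree outside $I$. Their images are distinct and agree outside $I^+$, so they have distinct restrictions to $I^+$. By (1), these restrictions lie in $\prod_{i\in I^+}\psi(\omega+h+i)$, a set of size $2^{D'}$.

On each of the $Z$ blocks, this product allows at most $2^k$ words. One of them is $w$, which no image uses. Hence
$$2^D\le2^{D'}(1-2^{-k})^Z.$$
Taking logarithms and expectations gives $-\log_2(1-2^{-k})\,\mathbb EZ\le2\ell$. This is false for large $n$. ∎

## 4. Constructing automorphisms

For a modulus $M$ and $\xi\in G$, define the formal product
$$\operatorname{ex}(\xi)=\prod_pp^{\max(v_p(\xi)-v_p(M),\,0)}.$$
It is a positive integer exactly when $\xi$ is finite. The valuations of $\xi$ are determined by $\operatorname{ex}(\xi)$ and the class of $\xi$ modulo $M$.

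Checking one prime at a time, $b\mid\xi$ holds if and only if $\gcd(b,M)\mid\xi$ and $b/\gcd(b,M)$ divides $\operatorname{ex}(\xi)$. Thus
$$\xi\in W\iff\text{no element of }C_\xi\text{ divides }\operatorname{ex}(\xi).\tag{2}$$
In particular, $1_W$ is constant on each inactive class. So every point of $\partial W$ lies in an active class.

**Proposition 5.** *For each $h\in\Gamma_{\mathscr B}$ there is an automorphism $\tau_h$ of $X_\varphi$ with $\tau_h\varphi(\omega)=\varphi(\omega+h)$ and $\tau_h(Y_\omega)=Y_{\omega+h}$ for all $\omega$.*

*Proof.* Take $M$ and $t$ from the definition, and let $R_a$ be the set of active classes with $t(r)=a$. By (i), $t(r)$ is determined by $C_r$. By (ii), translation by $h-a$ therefore maps the finite set $R_a$ into itself, and hence onto itself. So
$$\omega+a\in R_a\iff\omega+h\in R_a.\tag{3}$$

When these conditions hold, $C_{\omega+a}=C_{\omega+h}$. Moreover, $\omega+a$ and $\omega+h$ agree at every prime dividing an element of this set. By (2), $1_W(\omega+a)=1_W(\omega+h)$. Since the conditions in (3) are open in $\omega$, we obtain
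$$\psi(\omega+a)=\psi(\omega+h)\quad\text{whenever }\omega+h\in R_a.\tag{4}$$

Define a continuous function on $Y$ by
$$\sigma(\omega,x)=\begin{cases}x_a&\text{if }\omega+h\in R_a,\\ 1_W(\omega+h)&\text{if the class of }\omega+h\text{ is inactive.}\end{cases}$$
On the graph of $\varphi$ it equals $1_W(\omega+h)$. Hence $\sigma(\omega,x)\in\psi(\omega+h)$ on all of $Y$.

*We claim that $\sigma(\omega,x)$ depends only on $x$.* Let $x\in Y_\omega\cap Y_{\omega+g}$ with $\sigma(\omega,x)=1$. By symmetry it suffices to show that $\sigma(\omega+g,x)=1$.

If $n\in\mathbb Z$ and $\omega+n\in U$, then $x_n=1$, so $\omega+g+n\in W$. By density $U+g\subset W$, and therefore $U+g\subset U$. Likewise $U-g\subset U$. Hence $U+gG=U$.

If $\omega+h\in U$, then $\omega+g+h\in U$ and we are done. Otherwise $\omega+h\in\partial W$. Then $\omega+h\in R_a$ for some $a$, and $x_a=1$. Put $\xi=\omega+a$. By (3) and (4), $\xi\in\partial W$ and $t(\xi)=a$. Also $\xi+g\in W$ because $x_a=1$, and $\xi+g\notin U$. So $\xi+g\in\partial W$.

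Let $\zeta_p$ be whichever of $\xi_p$ and $\xi_p+g_p$ has the smaller valuation (either one in case of a tie). Then $\zeta\in\xi+gG$, and $\zeta$ divides both $\xi$ and $\xi+g$. Thus $\zeta\in\partial W$, and the classes of $\zeta$, $\xi$ and $\xi+g$ are all active.

Take $c\in C_\zeta$. Since $\zeta\mid\xi$, the integer $c$ is divisible by an element of $C_\xi$, which exceeds 1. By (i), $t(\zeta)=t(\xi)$. In the same way $t(\zeta)=t(\xi+g)$. So $\omega+g+a\in R_a$, and (3) gives $\sigma(\omega+g,x)=x_a=1$. This proves the claim.

By compactness, $\sigma$ descends to a continuous function on $X_\varphi$. Put $\tau_h(x)_n=\sigma(S^nx)$. Then $\tau_h\varphi(\omega)=\varphi(\omega+h)$, so $\tau_h$ is an endomorphism with $\tau_h(Y_\omega)\subset Y_{\omega+h}$. By (3), $-h$ satisfies (i) and (ii) with $-t$ in place of $t$. The map $\tau_{-h}$ is inverse to $\tau_h$. ∎

Thus $\tau_h$ shifts each active residue class by its own amount.

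**Example 6.** Take distinct primes $q_i$ and $c_{i,n}$, for $1\le i\le k$ and $n\ge1$. Let
$$\mathscr B=\{q_iq_j:i<j\}\cup\{q_i^nc_{i,n}:1\le i\le k,\ n\ge1\}.$$
This set is taut, since $\sum1/b<\infty$. The sequence $\eta$ is Toeplitz, because once finite valuations at the $q_i$ are fixed, only finitely many $b$ can be divisors.

For $M=q_1\cdots q_k$, the active classes are those divisible by exactly one $q_i$, and for these $C_r=\{q_i^{n-1}c_{i,n}:n\ge1\}$. Given $t_1,\dots,t_k\in M\mathbb Z$, put $h_p=t_i$ for $p=q_i$ and $p=c_{i,n}$, and $h_p=0$ elsewhere. Then $h\in\Gamma_{\mathscr B}$. Elements of $K$ vanish at each $q_i$, so different choices give different automorphisms (see the end of Section 5). Hence $\mathbb Z^k$ embeds in $\operatorname{Aut}(X_\eta)$.

## 5. Surjective endomorphisms

**Proposition 7.** *Every surjective endomorphism $\tau$ of $X_\varphi$ equals $\tau_h$ for some $h\in\Gamma_{\mathscr B}$.*

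*Proof.* Take $h$ with $\tau(Y_\omega)=Y_{\omega+h}$ for all $\omega$. Write $\tau(x)_0=\Phi(x|_I)$, where $I=\{-\ell,\dots,\ell\}$, $\ell\ge1$ and $\Phi:\{0,1\}^I\to\{0,1\}$.

We have $\omega+h\in W$ exactly when some $y\in Y_{\omega+h}$ has $y_0=1$. So by Lemma 3, for every $I$-finite $\omega$,
$$\omega+h\in W\iff\Phi(w)=1\text{ for some }w\in\prod_{i\in I}\psi(\omega+i).\tag{5}$$

**Step 1: we may assume that $h_p\in I$ for every prime $p$.**

Let $b\in\mathscr B$, $k=v_p(b)\ge1$ and $1\le j<p$. We claim that $h$ or $h-jp^{k-1}$ is congruent modulo $p^k$ to an element of $I$.

Suppose not. Define $\xi,\xi'\in G$ as follows. Put $\xi_p=p^k$ and $\xi'_p=jp^{k-1}$. For $q\ne p$, choose $\xi_q=\xi'_q$ of valuation $v_q(b)$ such that $\xi_q-h_q+i\ne0$ for all $i\in I$. When $q\nmid b$ and $q>|I|+1$, choose it so that all these numbers are units.

Put $\omega=\xi-h$ and $\omega'=\xi'-h$. For $i\in I$, the numbers $\omega_p+i$ and $\omega'_p+i$ are non-zero modulo $p^k$ and congruent modulo $p^{k-1}$. So they have the same valuation. Thus $\omega$ and $\omega'$ are $I$-finite, and $\psi(\omega+i)=\psi(\omega'+i)$ for all $i\in I$.

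By (5), $\xi\in W$ if and only if $\xi'\in W$. But $\xi$ has the valuations of $b\notin W$, while $\xi'$ has those of $b/p$, which lies in $W$ by primitivity. This proves the claim.

It follows that $h$ is congruent to an element of $I$ modulo $p^{k-1}$. If $p>|I|+1$, this holds modulo $p^k$, because $I$ cannot represent all the $p-1$ residues $h-jp^{k-1}$.

Let $k_p=\sup_{b\in\mathscr B}v_p(b)$. If $k_p=\infty$, then $h_p\in I$. If $k_p<\infty$, then $h_p$ is congruent modulo $p^{k_p}$ to an integer, which can be taken in $I$ for all but finitely many $p$. Adding an element of $K=\prod_pp^{k_p}\mathbb Z_p$ (with $p^\infty=0$) to $h$ does not change $Y_{\omega+h}$. So we may take the $h_p$ to be uniformly bounded integers, and then enlarge $\ell$. Formula (5) holds for the enlarged $I$ as well.

Call $h_p$ the *colour* of $p$. For $s\in\mathbb N$, let $s^{(a)}$ be the largest divisor of $s$ composed of primes of colour $a$. Then $s=\prod_{a\in I}s^{(a)}$.

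**Step 2: prescribing the factorizations of $\omega+i$.**

Choose $M$ whose prime factors are the primes $p\le2\ell+1$, with $p^{v_p(M)}>2\ell$ for each of them. Say that $s\in\mathbb N$ is *compatible* with a class $r$ if $p^{v_p(M)}\mid r$ for every prime $p\mid s$. Every element of $C_r$ is compatible with $r$.

Fix a class $r$ and pairwise coprime integers $s_i$, $i\in I$, with $s_i$ compatible with $r+i$. We claim that there is $\omega\equiv r\pmod M$ with
$$\operatorname{ex}(\omega+i)=s_i\quad(i\in I),\qquad \operatorname{ex}(\omega+h)=\prod_{i\in I}s_i^{(i)}.\tag{6}$$

Fix a prime $p$ and put $\mu=v_p(M)$, so that $p^{\mu+1}>2\ell$.

- If $p\mid s_a$, put $\omega_p=-a+p^{\mu+v_p(s_a)}$. Compatibility gives $\omega_p\equiv r\pmod{p^\mu}$. Also $p^{\mu+1}\nmid\omega_p+i$ for $i\ne a$.
- If $p$ divides no $s_i$, choose $\omega_p\equiv r\pmod{p^\mu}$ with $p^{\mu+1}\nmid\omega_p+i$ for all $i\in I$. Of the $p$ lifts modulo $p^{\mu+1}$, at most one is excluded if $p\mid M$, and at most $|I|<p$ are excluded otherwise.

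This gives the first part of (6). The second follows because $(\omega+h)_p=(\omega+i)_p$ when $p$ has colour $i$. Any such $\omega$ is $I$-finite.

**Step 3: varying one coordinate.**

Put $f_r(s)=1$ if no element of $C_r$ divides $s$, and $f_r(s)=0$ otherwise. Let $c\in C_{r+h}$ and $a\in I$ satisfy $c^{(a)}>1$, and put $d=c/c^{(a)}$. We claim that
$$f_{r+a}(s)=f_{r+h}(d\,s^{(a)})\tag{7}$$
for every $s$ that is compatible with $r+a$ and coprime to $d$.

Since $c$ is compatible with $r+h$, each $c^{(i)}$ is compatible with $r+i$. Apply Step 2 with $s_a=s$ and $s_i=c^{(i)}$ for $i\ne a$, and call the resulting point $\omega(s)$. For $i\ne a$, the set $\psi(\omega(s)+i)$ does not depend on $s$.

Let $E\subset\{0,1\}$ be the set of values $w_a$ taken by words $w$ with $\Phi(w)=1$ and $w_i\in\psi(\omega(s)+i)$ for all $i\ne a$. It does not depend on $s$ either. By (2), (5) and (6),
$$f_{r+h}(d\,s^{(a)})=1\iff E\cap\psi(\omega(s)+a)\ne\emptyset.\tag{8}$$

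Put $\xi=\omega(1)+a$ and $\xi'=\omega(c^{(a)})+a$, so that $\xi\mid\xi'$. We have $f_{r+h}(c)=0$, and $f_{r+h}(d)=1$ by minimality of $c$. So $E$ meets $\psi(\xi)$ but not $\psi(\xi')$.

This excludes $\psi(\xi')=\{0,1\}$. It also excludes $\psi(\xi')=\{1\}$, since $\xi'\in U$ would imply $\xi\in U$. Therefore $\psi(\xi')=\{0\}$ and $E=\{1\}$. The right side of (8) now says that $\omega(s)+a\in W$, that is, $f_{r+a}(s)=1$. This proves (7).

**Step 4: $h\in\Gamma_{\mathscr B}$.**

For $a\in I$, let $P_a$ be the set of classes $r$ such that $C_r$ contains some $c=c^{(a)}>1$.

Suppose $r+h\in P_a$. Then (7) applies with $d=1$, so $f_{r+a}(s)=f_{r+h}(s^{(a)})$ for all $s$ compatible with $r+a$. The set of such $s$ is closed under divisors. It contains $C_{r+a}$ and every $c\in C_{r+h}$ with $c=c^{(a)}$. Comparing the minimal zeros of the two sides gives
$$C_{r+a}=\{c\in C_{r+h}:c=c^{(a)}\}.\tag{9}$$
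In particular $r+a\in P_a$. So translation by $a-h$ maps the finite set $P_a$ into itself, and hence onto itself.

Every class of $P_a$ therefore appears on the left of (9), so its set $C$ involves only primes of colour $a$. Applying this to the class $r+h$ turns (9) into $C_{r+a}=C_{r+h}$. Thus (i) and (ii) hold on $P_a$ with $t=a$.

It remains to show that every active class, say $r+h$, lies in some $P_a$. Take $c\in C_{r+h}$ and $a$ with $c^{(a)}>1$. By (7), $f_{r+a}(1)=1$ and $f_{r+a}(c^{(a)})=0$. Hence $r+a\in P_a$, and so $r+h\in P_a$.

**Step 5: $\tau=\tau_h$.**

We use the maximality argument of [KLRS] in each fibre. The endomorphism $\rho=\tau_h^{-1}\tau$ maps each $Y_\omega$ onto itself. By (1), $\rho(\varphi(\omega))\le\varphi(\omega)$. By continuity, $\rho(x)\le x$ for all $x\in X_\varphi$.

Choose $x\in Y_\omega$ with $\rho(x)=\varphi(\omega)$. Then $\varphi(\omega)\le x\le\varphi(\omega)$. So $\rho$ fixes every $\varphi(\omega)$, and is therefore the identity. ∎

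**Proof of Theorem A.** Propositions 4, 7 and 5 give (a)⇒(b)⇒(d)⇒(c), and (c)⇒(a) is trivial. Every $h\in\Gamma_{\mathscr B}$ occurs, by Proposition 5.

For the isomorphism statement it suffices to show that $W+g=W$ if and only if $g\in K$. The "if" direction is clear. Suppose that $W+g=W$ and that $v_p(g)<v_p(b)$ for some $p$ and some $b\in\mathscr B$. Adding $g_p$ to the $p$-th coordinate of $b$ gives an element of $b+gG$ with the valuations of a proper divisor of $b$. This element lies in $W$ while $b$ does not, contradicting $W+gG=W$.

Finally, let $\mathscr B$ contain an infinite pairwise coprime set, and let $h\in\Gamma_{\mathscr B}$ with data $M$ and $t$. Some $b\in\mathscr B$ is coprime to $M$. Then $b\in C_1$ and the class $1$ is active. Put $a=t(1)$.

Every $C_r$ contains a divisor of $b$. Hence $t(r)=a$ for all active $r$, and the inactive classes are disjoint from $W$. By (3) and (4), $1_W(\omega+h)=1_W(\omega+a)$ for all $\omega$. So $\tau_h=S^a$. ∎

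## 6. The Mirsky measure

Take $\mathscr B'$ from (F2), with associated $W'$ and $\varphi'$. By (F1), $X':=X_{\varphi'}$ equals $\operatorname{supp}\nu_\eta$. Since $\eta'\le\eta$, each $b\in\mathscr B$ has a divisor in $\mathscr B'$, so $W'\subset W$. Equality of the Mirsky measures gives $\lambda(W')=\lambda(W)$. Hence $\varphi=\varphi'$ almost everywhere.

**Lemma 8.** *Every $S$-invariant probability measure on $X_\varphi$ is carried by $X'$.*

*Proof.* Such a measure lifts to a $T$-invariant measure on $Y$, whose first marginal must be $\lambda$. So it suffices to prove that $Y_\omega\subset X'$ whenever $\varphi(\omega)=\varphi'(\omega)$.

Let $x\in Y_\omega$ and let $I$ be a finite interval. Choose $\xi\equiv\omega\pmod{|I|!}$ with $\varphi(\xi)|_I=x|_I$. Call a prime $p$ *special* if $v_p(\xi+j)>v_p(\omega+j)$ for some $j\in I$ with $x_j=0$. Put $\zeta_p=\xi_p$ for special $p$, and $\zeta_p=\omega_p$ otherwise.

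If $j\in I$ and $x_j=0$, then $\xi+j\mid\zeta+j$. So $\zeta+j\notin W$, and hence $\zeta+j\notin W'$.

Now let $i\in I$ with $x_i=1$. For a special prime $p$ with witness $j$,
$$v_p(\xi+j)>v_p(\omega+j)=v_p(\xi-\omega)\ge v_p(i-j).$$
Therefore $v_p(\xi+i)=v_p(i-j)\le v_p(\omega+i)$. So $\zeta+i$ divides $\omega+i$, which lies in $W'$. Hence $\zeta+i\in W'$.

Thus $\varphi'(\zeta)|_I=x|_I$. As $I$ was arbitrary, $x\in X'$. ∎

**Proof of Theorem C.** Let $\tau$ be a surjective endomorphism of $X_\eta$. By Lemma 8, $\tau(X')=\operatorname{supp}\tau_*\nu_\eta\subset X'$.

Since $\tau$ is a factor map, $\nu_\eta=\tau_*\mu$ for some invariant measure $\mu$ on $X_\eta$. By Lemma 8 again, $X'=\tau(\operatorname{supp}\mu)\subset\tau(X')$.

So $\tau|_{X'}$ is a surjective endomorphism of $X_{\varphi'}$. By Theorem A it is an automorphism, and $\tau\varphi'(\omega)=\varphi'(\omega+h)$ for some $h$. It therefore preserves $\varphi'_*\lambda=\nu_\eta$. ∎

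## 7. The counterexamples

In this section we identify sequences with their supports.

### Proof of Theorem D(1)

Call $m$ a *centre* of $A\subset\mathbb Z$ if $m-1,m,m+1\in A$. Let $\theta(A)$ be $A$ with its centres removed. Then $\theta$ is a sliding block code, and $\theta(A)$ has no centres. We shall build $\mathscr B$ so that $\theta$ is a pre-injective endomorphism of $X_\eta$.

Call a finite set $A\subset\mathbb Z\setminus\{0\}$ *good* if

- it is closed under taking positive and negative divisors;
- it contains 2 and 3 but not 6;
- it contains no triple $\{e(m-1),em,e(m+1)\}$ with integers $e\ge2$ and $m$.

**Lemma 9.** *Let $A$ be good, let $L=\max A$, and let $z\ge16L^4$ be an integer. There are arbitrarily large $n$ such that the set $D$ of all divisors of elements of $n+A$ is good and has the form*
$$D=A\cup(n+A)\cup(-n+A)\cup E,$$
*where $E$ has no centres and $z<|d|\le(n+L)/2$ for all $d\in E$.*

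*Proof.* Let $n$ be a positive multiple of $Q=(z!)^2$. For $a\in A$ we have $n+a=a(n/a+1)$, and $n/a+1$ has no prime factor at most $z$. So $A\subset D$, and every element of $D$ whose prime factors are all at most $z$ lies in $A$. In particular $6\notin D$. The set $E$ of elements of $D$ outside $A$ and $\pm n+A$ satisfies the stated bounds.

*Choice of $n$.* Let $N$ be large. Call a positive multiple $n\le N$ of $Q$ *bad* if $d\mid n+a$ and $d+1\mid n+a'$ for some $a,a'\in A$ and some $d$ with $z<d\le2\sqrt N$.

For fixed $d,a,a'$, these conditions require $\gcd(d,Q)\mid a$ and $\gcd(d+1,Q)\mid a'$. They then determine $n$ modulo $\operatorname{lcm}(Q,d(d+1))\ge Qd(d+1)/L^2$. So the number of bad $n$ is at most
$$4L^2\sum_{z<d\le2\sqrt N}\Big(\frac{NL^2}{Qd(d+1)}+1\Big)\le\frac N{4Q}+8L^2\sqrt N.$$
For large $N$ we can therefore choose a multiple $n\in(N/2,N]$ of $Q$ that is not bad.

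*The set $E$ has no centres.* Since $E$ is symmetric, we consider positive elements. If $d,d+1\in E$, then $d>2\sqrt N$. Write $n+a=de$ and $n+a'=(d+1)e'$, where $a,a'\in A$ and $2\le e,e'\le\sqrt N$. Then
$$d(e-e')=e'+a-a'.$$
The right side has absolute value less than $d$, so $e=e'=a'-a$. Since $e\le2L$, we have $e\mid n$, and hence $e\mid a$.

If also $d+2\in E$, the same argument applied to $d+1,d+2$ gives $a+2e\in A$. Then $a,a+e,a+2e$ is a forbidden triple in $A$.

*The set $D$ is good.* Suppose $D$ contains $e(m-1),em,e(m+1)$ with $e\ge2$. As $D$ is closed under divisors, we may assume that $e$ is prime, and $m-1,m,m+1$ lie in $D$. They have absolute value at most $(n+L)/2$, so they lie in $A\cup E$. Since $E$ has no centres and is not adjacent to $A$, they lie in $A$.

If $e\le z$, the whole triple then lies in $A$, which is impossible. If $e>z$, then $e$ divides only one element $n+a$ of $n+A$. So $m-1$, $m$ and $m+1$ all divide this $n+a$. This gives $6\in D$, again a contradiction. ∎

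**The construction.** Start with the good set $A_0=\{\pm1,\pm2,\pm3\}$. Given a good set $A_k$, put $L_k=\max A_k$. Choose $z_k\ge16L_k^4$ with $\sum_{L_k<p\le z_k}1/p\ge1$. Take $n_k>2z_k$ and $E_k$ from Lemma 9. Put
$$A_k'=\begin{cases}A_k&k\text{ even},\\ \theta(A_k)&k\text{ odd},\end{cases}\qquad A_{k+1}=A_k\cup(n_k+A'_k)\cup(-n_k+A'_k)\cup E_k.$$

The set $A_{k+1}$ is symmetric and contained in the good set $D$ of the lemma. It contains $A_k\cup E_k$, and hence all proper divisors of elements of $D$. So it is good. Its four displayed pieces are at mutual distance greater than $2L_k$.

Let $F=\bigcup_kA_k$. Then $F\cap[-z_k,z_k]=A_k$. As $F$ is closed under divisors, it is the set of $\mathscr B$-free integers, where $\mathscr B$ consists of the divisibility-minimal positive integers outside $F$. This $\mathscr B$ contains all primes in the disjoint intervals $(L_k,z_k]$. Their reciprocal sum diverges, so $\mathscr B$ is Behrend.

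For odd $k$, the sets $F-n_k$ and $\theta(F)$ agree on $[-L_k,L_k]$. So $\theta(F)\in X_\eta$, and $\theta$ is an endomorphism of $X_\eta$. It is not surjective, because $F$ has the centre 2.

**Pre-injectivity.** Fix $k$ and consider the following property of a set $x\subset\mathbb Z$.

> $(*)$ Every centre of $x$ lies in an interval $u+[-L_k,L_k]$ such that $x\cap(u+[-3L_k,3L_k])=u+A_k$.

The set $A_k$ has this property. For $j\ge k$ it passes from $A_j$ to $A_{j+1}$, since the four pieces are more than $2L_k$ apart and each is a translate of $A_j$ or has no centres. The property is local and shift-invariant, so it holds for $F$ and for every $x\in X_\eta$.

Suppose $x,y\in X_\eta$ satisfy $\theta(x)=\theta(y)$, and let $m\in x\setminus y$. Then $m$ is a centre of $x$. Take $u$ from $(*)$ and put $J=u+[-L_k,L_k]$.

Suppose that $y$ has a centre in $J$, and let $u'$ be given by $(*)$ for that centre. Then $|u-u'|\le2L_k$. The two points $u'\pm L_k$ lie in $\theta(y)=\theta(x)\subset x$ and in $u+[-3L_k,3L_k]$. So both lie in $J$, which forces $u'=u$. Then $x$ and $y$ agree on $J$, although $m\in J$.

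Hence $y$ has no centre in $J$, and $y\cap J=\theta(x)\cap J$. So $x$ and $y$ differ at every centre of $u+A_k$. The number of centres of $A_k$ triples at every even step and never decreases. As $k$ was arbitrary, $x$ and $y$ differ in infinitely many coordinates. Thus $\theta$ is pre-injective. ∎

### Proof of Theorem D(2)

Take distinct odd primes $p_i,q_i$, $i\ge1$, with $\sum_i(1/p_i+1/q_i)<\infty$, and put
$$\mathscr B=\{4\}\cup\{2p_i,\ 2q_i,\ p_iq_i:\ i\ge1\}.$$
This set is taut and contains an infinite pairwise coprime set. By (F1), $X_\eta=X_\varphi$ is hereditary. Define
$$\tau(x)_n=\max(x_{n+1}x_{n+2}x_{n+3},\ x_{n+5}x_{n+6}x_{n+7}).$$
Choose $h\in G$ with $h_2=1$, $h_{p_i}=2$ and $h_{q_i}=6$. We claim that $\tau(x)\le\varphi(\omega+h)$ for all $x\in Y_\omega$.

If $x_{n+1}x_{n+2}x_{n+3}=1$, then $4\mid\omega+n$. So $\omega+n+2$ is an even element of $W$, and no $p_i$ divides it. Hence $\omega+n+h$ is odd and divisible by no $p_i$, so it lies in $W$. If $x_{n+5}x_{n+6}x_{n+7}=1$, the same argument applies with $\omega+n+6$ and the $q_i$. This proves the claim.

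By heredity, $\tau$ is an endomorphism of $X_\eta$. The set $\{1,2,3\}$ belongs to $X_\eta$, and its image is $\{-4,0\}$. This is contained in no translate of $\{1,2,3\}$, so $\tau$ is not monotone up to a shift. ∎
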